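\documentclass{article}

\title{A real forcing that preserves everything but~\ACA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\set}[1]{\lbrace#1\rbrace}
\newcommand{\cat}{{}^\frown}

\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\ACAp}{\ensuremath{\mathsf{ACA}_0^+}}
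\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\WKL}{\ensuremath{\mathsf{WKL}_0}}
\newcommand{\COH}{\ensuremath{\mathsf{COH}}}
\newcommand{\RT}{\ensuremath{\mathsf{RT}^2_2}}
\newcommand{\SADS}{\ensuremath{\mathsf{SADS}}}
\newcommand{\STS}{\ensuremath{\mathsf{STS}^2}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}

\begin{document}

\maketitle

\begin{abstract}\noindent
  Add a Stepr\=ans generic real to the universe and consider the sets computable from it together with a ground model real. We show that this \(\omega\)-model fails \ACA\ but satisfies every \(\Pi^1_2\) sentence that does not imply \ACA\ on a cone. Not implying \ACA\ on a cone is thereby shown to be equivalent to a continuous selection property. More generally, every separation obtained from a Borel preservation property is witnessed by one fully generic real. As an application, we show that Ramsey's Theorem for pairs is not equivalent over \(\omega\)-models to any countable collection of \(\Pi^1_2\) sentences that have universal instances or imply their own sequential forms. In this sense, and unlike \WKL, \ACA\ and \COH, it has no degree-theoretic characterization.
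\end{abstract}

\section*{Introduction}

Seetapun's proof that \RT\ does not imply \ACA~\cite{SeetapunSlaman} and Liu's proof that it does not imply \WKL~\cite{Liu} follow a pattern shared by most separations in reverse mathematics. One fixes a hard instance of one problem, and then adds solutions to the other problem one at a time while keeping that instance hard. The solutions are generic, but only in a carefully limited way. Full genericity can be harmful: every hyperarithmetic set is computable from a true Mathias real~\cite{Blass}. Dorais~\cite{Dorais} found a forcing, \(F_\sigma\)-Mathias forcing, whose true generics are harmless. Its generic real \(G\) solves all ground model instances of \COH\ at once, and the model \(\MN[G]\) of sets computable from \(G\) and a ground model oracle inherits \ACA\ from the ground model \(\MN.\)

This suggests two questions. How much of reverse mathematics can be done with true generics? And can \RT\ be recast, like \COH, as a principle in which one set takes care of everything below a given Turing degree?

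We answer the first question by reversing the usual roles. Our generic real is the hard \emph{instance}, and all solutions are computed from it using oracles that were already in the ground model. Every separation that comes from a Borel preservation property is realized in this way (Theorem~\ref{T:Extension}). If \(\omega_1\) is inaccessible to reals, so is every separation of true \(\Pi^1_2\) sentences that holds relative to all oracles (Theorem~\ref{T:AllSeparations}). For separations from \ACA, one classical forcing does everything that can be done (Theorem~\ref{T:ACA}):
\begin{quote}
  If \(G\) is Stepr\=ans generic over the universe, then a \(\Pi^1_2\) sentence holds in \(\MN[G]\) if and only if it does not imply \ACA\ on a cone.
\end{quote}
The same theorem characterizes these sentences by a selection property for continuous families of instances. It also shows that any other \(\Pi^1_2\) sentence computes the jump in a single application, on a cone.

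The method then gives a negative answer to the second question (Corollary~\ref{C:Sequential}). The \(\omega\)-models of \ACA, \WKL\ and \COH\ are the Turing ideals in which every \(X\) has a \(Y\) such that, respectively, \(Y\) computes \(X',\) \(Y\) has PA degree over \(X,\) and \(Y'\) has PA degree over \(X'\) (see~\cite{JockuschStephan} for the last). No description of this kind exists for \RT. The same holds for its stable version, for \(\mathsf{CAC}\) and \(\mathsf{ADS}\)~\cite{HirschfeldtShore}, and for the thin set and free set theorems for pairs~\cite{CGHJ}.

The closest earlier result on this question is due to Mileti~\cite{Mileti}, who combined a diagonalization with the low\(_2\) basis theorem of~\cite{CJS} to show that \RT\ has no universal instance. Patey~\cite{PateyBounding} extended this to several weaker principles. These results do not exclude an equivalence with a problem that has universal instances, since an equivalence may use any number of applications. For example, the problem of finding \(X^{(n)}\) from \(X\) and \(n\) has no universal instance, yet it has the same \(\omega\)-models as \ACA.

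General facts about cone avoidance were obtained by Downey, Greenberg, Harrison-Trainor, Patey and Turetsky~\cite{DGHPT}, who proved it equivalent to several other preservation properties. Lutz~\cite{Lutz} related the Posner--Robinson theorem to Solecki's dichotomy~\cite{Solecki} for single-valued functions. The combination of the Posner--Robinson theorem with Turing determinacy that we use in Section~\ref{S:Cones} goes back to Slaman and Steel~\cite{SlamanSteel}. Our coding lemma is due to Friedman and Hathaway~\cite{FriedmanHathaway}, and the idea of one optimal forcing for a whole family of independence results is modeled on Zapletal's work on cardinal invariants~\cite{Zapletal}.

The paper is organized in five sections.
\begin{itemize}
\item Section~\ref{S:Weakness} attaches a \(\sigma\)-ideal of \emph{small} Borel classes to each preservation property, and shows that smallness reflects to transitive models.
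\item Section~\ref{S:Forcing} introduces the forcing with large classes and a weak, local form of preservation.
\item Section~\ref{S:Witnessing} contains the main step. If weak solutions can be found at all, then they can be found continuously on a large class (Theorem~\ref{T:Witnessing}).
\item Section~\ref{S:Extension} determines which \(\Pi^1_2\) sentences are forced (Theorems~\ref{T:Extension} and~\ref{T:AllSeparations}).
\item Section~\ref{S:Applications} applies this to \ACA, to \ACAp, and to Ramsey's Theorem for pairs.
\end{itemize}

\noindent
We now fix our conventions.

We work in \ZFC; any further hypothesis is shown in parentheses. Countable objects are coded as \emph{reals}, that is, elements of \(2^\omega,\) and collections of reals are called \emph{classes}. A \emph{transitive model} is a transitive model of a sufficiently large finite fragment of \ZFC. Borel classes are reinterpreted in other models through their codes, and we freely use the absoluteness of \(\Sigma^1_1\) and \(\Pi^1_1\) statements. Every continuous map from a class into \(2^\omega\) has the form \(f \mapsto \Phi_e^{f \oplus v}\) for some index \(e\) and some real \(v.\)

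An \emph{\(\omega\)-model} is an \(\omega\)-model of \RCA, identified with a Turing ideal. A \emph{problem} \(\sP\) is a sentence \(\forall X\,\exists Y\,\psi(X,Y)\) with \(\psi\) arithmetical. Every \(X\) is an \emph{instance}, and \(Y\) is a \emph{solution} to \(X\) if \(\psi(X,Y)\) holds. We allow a real parameter in \(\psi,\) which all \(\omega\)-models under discussion are then assumed to contain. A theory \emph{implies a sentence on a cone} if there is a real \(w\) such that the sentence holds in every \(\omega\)-model of the theory that contains \(w.\)

We will quote the following results.
\begin{description}
\item[\normalfont\emph{Cone theorem}~\cite{MartinCone,MartinBorel}.] A Borel class that is closed under Turing equivalence and has members above every real contains a cone \(\set{Z : Z \geq_T u}.\)
\item[\normalfont\emph{Join theorems}~\cite{PosnerRobinson,ShoreSlaman}.] If \(D \nleq_T U,\) then \(Z' \leq_T Z \oplus D\) for some \(Z \geq_T U.\) If \(D\) is not arithmetical in \(U,\) then \(Z^{(\omega)} \leq_T Z \oplus D\) for some \(Z \geq_T U.\)
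\item[\normalfont\emph{Hyperimmune-free basis theorem}~\cite{JockuschSoare}.] Every nonempty \(\Pi^0_1(Z)\) class has a member \(Y\) such that each \((Z \oplus Y)\)-computable function is bounded by a \(Z\)-computable function.
\end{description}

\section{Weakness Notions and Large Classes}\label{S:Weakness}

A separation proof keeps some invariant true of all the sets it adds. We need to let the hard instance \(f\) vary, so we treat the invariant as a relation between \(f\) and an oracle.

\begin{definition}\label{D:Weakness}
  A \emph{weakness notion} is a Borel relation \(W(f,Z)\) on reals, read ``\(Z\) is \emph{weak} for \(f\),'' with the following properties.
  \begin{enumerate}[\upshape(i)]
  \item\label{W:down} If \(Z\) is weak for \(f\) and \(Y \leq_T Z,\) then \(Y\) is weak for \(f.\)
  \item\label{W:proper} For every \(f,\) some real is not weak for \(f.\)
  \item\label{W:rel} For every \(w,\) there is an \(f\) such that \(f \oplus w\) is weak for \(f.\)
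  \end{enumerate}
\end{definition}

\noindent
Typical examples are ``\(Z\) does not compute \(f'\)'' and ``\(Z\) does not have PA degree over \(f.\)'' Fix a weakness notion \(W.\)

\begin{definition}\label{D:Large}
  A real \(u\) \emph{refutes} a Borel class \(\cA\) if there is no \(f \in \cA\) such that \(f \oplus u\) is weak for \(f.\) The class \(\cA\) is \emph{small} if some real refutes it, and \emph{large} otherwise.
\end{definition}

\noindent
If \(u_n\) refutes \(\cA_n\) for each \(n,\) then \(\bigoplus_n u_n\) refutes \(\bigcup_n \cA_n\) by~\eqref{W:down}. Hence the small classes form a \(\sigma\)-ideal of Borel classes. It contains all singletons by~\eqref{W:proper}, and it does not contain \(2^\omega\) by~\eqref{W:rel}. For each real \(u,\) it contains the class
\[\cS_u = \set{f : \text{\(f \oplus u\) is not weak for \(f\)}}.\]

A small class can always be refuted by a real close to its code.

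\begin{proposition}\label{P:Reflection}
  Let \(M\) be a transitive model that contains codes for \(W\) and for a Borel class \(\cA.\) If \(\cA\) is small, then some real in \(M\) refutes \(\cA.\)
\end{proposition}

\begin{proof}
  Consider the class
  \[\cC = \set{Z : \exists f \leq_T Z\,(f \in \cA \land W(f,Z))}.\]
  It is Borel, since the quantifier ranges over indices, and it is closed under Turing equivalence. By~\eqref{W:down}, \(\cA\) is large exactly when \(\cC\) has members above every real. These facts also hold in \(M,\) because~\eqref{W:down} is a \(\Pi^1_1\) statement.

  Suppose no real in \(M\) refutes \(\cA.\) Since ``\(u\) refutes \(\cA\)'' is \(\Pi^1_1,\) the class \(\cA\) is large in the sense of \(M.\) By the cone theorem in \(M,\) there is a \(u \in M\) such that \(M\) satisfies \(\forall Z \geq_T u\,(Z \in \cC).\) This statement is \(\Pi^1_1,\) so it is true. Hence \(\cA\) is large.
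\end{proof}

In one important case, smallness is a familiar topological notion. A function \(F\) is \emph{\(\sigma\)-continuous} on \(\cA\) if \(\cA\) is a countable union of classes on each of which the restriction of \(F\) is continuous.

\begin{proposition}\label{P:Sigma}
  Let \(F:2^\omega\to2^\omega\) be a Borel function that is not \(\sigma\)-continuous. Then the relation \(F(f) \nleq_T Z\) is a weakness notion \(W_F,\) and a Borel class \(\cA\) is small for \(W_F\) if and only if \(F\) is \(\sigma\)-continuous on \(\cA.\)
\end{proposition}

\begin{proof}
  If \(F(f) \leq_T f \oplus u\) for all \(f \in \cA,\) then \(\cA\) is covered by the classes \(\set{f : F(f) = \Phi_e^{f \oplus u}},\) and \(F\) is continuous on each. Conversely, suppose \(\cA = \bigcup_n \cA_n\) with \(F\) continuous on each \(\cA_n.\) Choose \(v_n\) such that \(F(f) \leq_T f \oplus v_n\) for all \(f \in \cA_n.\) Then \(\bigoplus_n v_n\) refutes \(\cA.\) The case \(\cA = 2^\omega\) gives~\eqref{W:rel}, and the other two properties are immediate.
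\end{proof}

\section{Forcing with Large Classes}\label{S:Forcing}

\begin{definition}\label{D:Forcing}
  The forcing \(\PP_W\) consists of the large Borel classes, ordered by inclusion.
\end{definition}

\noindent
Like every forcing with the Borel classes outside a \(\sigma\)-ideal, \(\PP_W\) adds a real \(G\) such that a ground model Borel class contains \(G\) if and only if it belongs to the generic filter~\cite[Proposition~2.1.2]{Zapletal}. In particular, \(G\) lies in no small ground model class.

When \(F\) is the Turing jump, we call \(\PP_{W_F}\) \emph{Stepr\=ans forcing}. It is customarily defined from a different function of Baire class one~\cite{Steprans,Sabok}. Solecki's dichotomy~\cite{Solecki} makes this choice immaterial, but we will not need that fact.

We force over the whole universe \(V,\) and we write \(\MN\) for the \(\omega\)-model of all reals in \(V.\) As in~\cite{Dorais}, the extension of \(\MN\) is obtained by applying Turing functionals with ground model oracles to the generic real:
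\[\MN[G] = \set{X : \text{\(X \leq_T G \oplus w\) for some \(w \in \MN\)}}.\]
This is a Turing ideal, which is in general much smaller than the class of all reals of \(V[G].\)

\begin{proposition}\label{P:Weak}
  Every member of \(\MN[G]\) is weak for \(G.\)
\end{proposition}

\begin{proof}
  For \(w \in \MN\) we have \(G \notin \cS_w,\) so \(G \oplus w\) is weak for \(G.\) Property~\eqref{W:down} is \(\Pi^1_1\) and therefore remains true in \(V[G].\)
\end{proof}

Facts about \(\MN[G]\) yield ordinary countable models.

\begin{proposition}\label{P:Countable}
  Let \(T\) be a countable set of sentences of second-order arithmetic, with real parameters allowed. If it is forced that \(\MN[G] \models T,\) then every real belongs to a countable \(\omega\)-model of \(T.\)
\end{proposition}

\begin{proof}
  Fix \(w.\) In \(V[G],\) the L\"owenheim--Skolem theorem gives a countable \(\omega\)-model of \(T\) that contains \(w.\) The existence of such a model is a \(\Sigma^1_1\) statement, so it holds in \(V.\)
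\end{proof}

The following definition will tell us which problems hold in \(\MN[G].\) Its first half is the standard notion.

\begin{definition}\label{D:Preserve}
  Let \(\sP\) be a problem.
  \begin{itemize}
  \item \(\sP\) \emph{preserves} \(W\) if, whenever \(Z \geq_T f\) is weak for \(f,\) every instance \(X \leq_T Z\) has a solution \(Y\) such that \(Z \oplus Y\) is weak for \(f.\)
  \item \(\sP\) \emph{locally preserves} \(W\) if for every large class \(\cA,\) every continuous map \(f \mapsto X_f\) on \(\cA,\) and every real \(w,\) there are \(f \in \cA\) and a solution \(Y\) to \(X_f\) such that \(f \oplus Y \oplus w\) is weak for \(f.\)
  \end{itemize}
\end{definition}

\noindent
In the second condition we may always enlarge \(w\) so that \(X_f\) is computed uniformly from \(f \oplus w.\) It follows that preservation implies local preservation. The local version is much easier to verify, because it asks for only one \(f,\) chosen after the family of instances is known. For the same reason it cannot be iterated directly: the next application of \(\sP\) may call for a different \(f.\)

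\section{The Witnessing Theorem}\label{S:Witnessing}

We overcome this difficulty by turning isolated weak solutions into a single functional that works on a large class.

\begin{theorem}\label{T:Witnessing}
  For a Borel relation \(\cR \subseteq 2^\omega \times 2^\omega,\) the following are equivalent.
  \begin{enumerate}[\upshape(a)]
  \item For every real \(w\) there is \((f,Y) \in \cR\) such that \(f \oplus Y \oplus w\) is weak for \(f.\)
  \item There are a large class \(\cB\) and a continuous map \(f \mapsto Y_f\) on \(\cB\) such that \((f,Y_f) \in \cR\) for all \(f \in \cB.\)
  \end{enumerate}
\end{theorem}

\noindent
The proof uses the generic coding theorem of Friedman and Hathaway~\cite{FriedmanHathaway}; the Kumabe--Slaman forcing of~\cite{ShoreSlaman} is an earlier device of the same kind. We include the argument because we need a bound on the complexity of the whole generic extension.

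\begin{lemma}\label{L:Coding}
  Let \(M\) be a countable transitive model, and let the real \(m\) code an enumeration of \(M\) together with its satisfaction relation. For all reals \(f \notin M\) and \(Y,\) there is a tree Hechler generic \(H \in \omega^\omega\) over \(M\) such that
  \begin{itemize}
  \item \(Y \leq_T f \oplus H,\) and
  \item every real in \(M[H]\) is computable from \(f \oplus Y \oplus m.\)
  \end{itemize}
\end{lemma}

\begin{proof}
  A tree Hechler condition is a tree \(T \subseteq \omega^{<\omega}\) in \(M\) with a stem, such that the stem and all nodes above it have cofinitely many immediate successors in \(T.\) Conditions are ordered by inclusion. Let \(S \subseteq \omega\) be the set of codes of initial segments of \(f.\) Every infinite subset of \(S\) computes \(f,\) so no infinite subset of \(S\) belongs to \(M.\)

  We claim that if \(D \in M\) is open and dense, then every condition \(T\) has an extension in \(D\) whose stem has no new entries from \(S.\) Assign ranks to sequences \(t \in \omega^{<\omega},\) inside \(M,\) as follows. The rank of \(t\) is \(0\) if some member of \(D\) has stem \(t.\) Otherwise it is the least \(\alpha,\) if there is one, such that \(t \cat n\) has rank less than \(\alpha\) for infinitely many \(n.\)

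  Every sequence has a rank. Indeed, if \(t\) has none then neither does \(t \cat n\) for cofinitely many \(n.\) There is then a condition with stem \(t\) in which no node extending \(t\) has a rank, and this condition has no extension in \(D.\)

  Now start from the stem of \(T.\) If the current node \(t\) has positive rank, then the \(n\) such that \(t \cat n\) is in \(T\) and has smaller rank form an infinite set in \(M.\) Choose such an \(n\) outside \(S\) and move to \(t \cat n.\) After finitely many steps we reach a node of \(T\) that is the stem of some \(T' \in D.\) The condition \(T \cap T'\) proves the claim.

  Use \(m\) to list the open dense sets of \(M\) as \(D_0,D_1,\dots,\) and let \(T_0 = \omega^{<\omega}.\) Given \(T_j,\) first search for an extension in \(D_j\) as in the claim. Then obtain \(T_{j+1}\) by adding to the stem one more entry, which codes an initial segment of \(f\) whose length is congruent to \(Y(j)\) modulo~\(2.\) This is possible because cofinitely many entries are available. The sequence \((T_j)\) generates a generic filter over \(M.\) Let \(H\) be the union of the stems.

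  The entries of \(H\) that lie in \(S\) are exactly the coding entries, so \(Y \leq_T f \oplus H.\) The sequence \((T_j)\) is computable from \(f \oplus Y \oplus m.\) To compute a bit of the real named by \(\dot u \in M,\) use \(m\) to search for a \(T_j\) that decides this bit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Witnessing}]
  Assume~(b), and choose \(v\) such that \(Y_f \leq_T f \oplus v\) for all \(f \in \cB.\) Given \(w,\) there is an \(f \in \cB\) such that \(f \oplus v \oplus w\) is weak for \(f.\) Then \((f,Y_f)\) is as required in~(a).

  Assume~(a). Let \(M\) be a countable transitive model containing codes for \(W\) and \(\cR,\) and let \(m\) be as in Lemma~\ref{L:Coding}. Choose \((f,Y) \in \cR\) such that
  \begin{equation}\label{eq:weak}
    \text{\(f \oplus Y \oplus m\) is weak for \(f.\)}
  \end{equation}
  If \(f\) were in \(M,\) then by Proposition~\ref{P:Reflection} some \(u \in M\) would refute \(\set{f}.\) Since \(u \leq_T m,\) this would contradict~\eqref{eq:weak}. So \(f \notin M,\) and Lemma~\ref{L:Coding} gives \(H\) and an index \(e\) with \(Y = \Phi_e^{f \oplus H}.\) Let
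  \[\cB = \set{g : \text{\(\Phi_e^{g \oplus H}\) is a real and \((g,\Phi_e^{g \oplus H}) \in \cR\)}}.\]
  This Borel class contains \(f\) and has a code in \(M[H].\) The map \(g \mapsto \Phi_e^{g \oplus H}\) is continuous on it.

  Suppose \(\cB\) is small. By Proposition~\ref{P:Reflection}, applied to \(M[H],\) some \(u \in M[H]\) refutes \(\cB.\) In particular, \(f \oplus u\) is not weak for \(f.\) But \(u \leq_T f \oplus Y \oplus m,\) which again contradicts~\eqref{eq:weak}. Hence \(\cB\) is large.
\end{proof}

\section{The Generic Extension}\label{S:Extension}

\begin{theorem}\label{T:Extension}
  The forcing \(\PP_W\) forces \(\MN[G] \models \sP\) if and only if the problem \(\sP\) locally preserves \(W.\)
\end{theorem}

\begin{proof}
  Suppose \(\sP\) locally preserves \(W.\) Fix an index \(e\) and a real \(w \in \MN,\) and let \(\cA_0\) be the class of all \(f\) such that \(X_f = \Phi_e^{f \oplus w}\) is a real. We must show that if \(G \in \cA_0,\) then \(X_G\) has a solution in \(\MN[G].\)

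  For each large \(\cA \subseteq \cA_0,\) the relation
  \[\cR = \set{(f,Y) : \text{\(f \in \cA\) and \(Y\) is a solution to \(X_f\)}}\]
  satisfies condition~(a) of Theorem~\ref{T:Witnessing}. So there are a large \(\cB \subseteq \cA,\) an index \(i\) and a real \(v\) such that
  \begin{equation}\label{eq:solve}
    \text{for all \(f \in \cB,\) \(\Phi_i^{f \oplus v}\) is a solution to \(X_f.\)}
  \end{equation}
  Thus the classes \(\cB\) with this property are dense below \(\cA_0.\) If \(G \in \cA_0,\) then \(\cA_0\) is in the generic filter, and hence so is one such \(\cB.\) Statement~\eqref{eq:solve} is \(\Pi^1_1\) and persists to \(V[G].\) Therefore \(\Phi_i^{G \oplus v} \in \MN[G]\) is a solution to \(X_G.\)

  Conversely, suppose \(\sP\) is forced, and let \(\cA,\) \(f \mapsto X_f\) and \(w\) be given. Fix a functional and an oracle that compute this map, and force below \(\cA.\) Then \(X_G \in \MN[G]\) has a solution \(Y \in \MN[G],\) and \(G \oplus Y \oplus w\) is weak for \(G\) by Proposition~\ref{P:Weak}. So the pair \((f,Y)\) required by Definition~\ref{D:Preserve} exists in \(V[G].\) By \(\Sigma^1_1\) absoluteness it exists in \(V.\)
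\end{proof}

For example, say that \(Z\) is weak for \(f\) if it computes no \(\set{0,1}\)-valued function that is diagonally noncomputable relative to \(f.\) Liu's theorem~\cite{Liu}, relativized to \(f,\) states that \RT\ preserves this notion. This gives the following.

\begin{corollary}\label{C:Liu}
  There is a weakness notion \(W\) such that \(\PP_W\) forces \(\MN[G] \models \RT + \lnot\WKL.\)
\end{corollary}

Under a mild set-theoretic hypothesis, no Borel invariant is needed and the method is complete.

\begin{theorem}[\(\omega_1^{L{[a]}} < \omega_1\) for every real \(a\)]\label{T:AllSeparations}
  Let \(T\) be a countable set of problems and let \(\sQ\) be a true problem. The following are equivalent.
  \begin{enumerate}[\upshape(a)]
  \item \(T\) does not imply \(\sQ\) on a cone.
  \item The forcing with the Borel classes outside some \(\sigma\)-ideal forces that \(\MN[G]\) satisfies \(T\) and contains no solution to the instance \(G\) of \(\sQ.\)
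  \end{enumerate}
\end{theorem}

\begin{proof}
  The proof of Proposition~\ref{P:Countable} shows that (b) implies~(a). Assume~(a). Say that \(Z\) is weak for \(f\) if some countable \(\omega\)-model of \(T\) contains \(f \oplus Z\) and no solution to the instance \(f\) of \(\sQ.\) This relation is \(\Sigma^1_1.\) It satisfies~\eqref{W:down}, it satisfies~\eqref{W:proper} since \(\sQ\) is true, and it satisfies~\eqref{W:rel} by~(a). So Definition~\ref{D:Large} again gives a \(\sigma\)-ideal of Borel classes.

  We check that Theorem~\ref{T:Witnessing} still holds. Its proof used that the weakness notion is Borel only through Proposition~\ref{P:Reflection}, for the two models \(M\) and \(M[H].\) Let \(a\) code \(T,\) \(\sQ\) and \(\cR,\) and take \(M = L_\lambda[a]\) with \(\lambda = \omega_3^{L[a]}.\) Our hypothesis makes \(\omega_1\) inaccessible in \(L[a],\) so \(M\) is countable. It satisfies \ZFC\ without the power set axiom, and it contains the tree Hechler forcing of \(L[a]\) together with all its subsets in \(L[a].\) This is enough for Lemma~\ref{L:Coding}. Moreover, \(M\) and \(M[H]\) have the same reals as \(L[a]\) and \(L[a][H].\) The statement ``\(u\) refutes \(\cA\)'' is still \(\Pi^1_1,\) so Shoenfield's absoluteness theorem gives the conclusion of Proposition~\ref{P:Reflection} for both models.

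  Each member of \(T\) preserves our relation by its very definition. The first half of the proof of Theorem~\ref{T:Extension} therefore shows that \(T\) is forced. Finally, for each \(w,\) the class of all \(f\) such that \(f \oplus w\) computes a \(\sQ\)-solution to \(f\) is Borel and is refuted by \(w.\) So \(G\) is not in it.
\end{proof}

\section{Applications}\label{S:Applications}

\subsection{Avoiding cones}\label{S:Cones}

If \(G\) is Stepr\=ans generic then \(G' \notin \MN[G]\) by Proposition~\ref{P:Weak}, so \ACA\ fails in \(\MN[G].\) Among \(\Pi^1_2\) sentences, nothing else fails unless it has to.

\begin{theorem}\label{T:ACA}
  For every problem \(\sP,\) the following are equivalent.
  \begin{enumerate}[\upshape(a)]
  \item \(\sP\) does not imply \ACA\ on a cone.
  \item Above every real there is a \(Z\) such that each instance \(X \leq_T Z\) has a solution \(Y\) with \(Z' \nleq_T Z \oplus Y.\)
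  \item Let \(F:2^\omega\to2^\omega\) be a Borel function that is not \(\sigma\)-continuous on the Borel class \(\cA,\) and let \(f \mapsto X_f\) be continuous on \(\cA.\) Then there is a Borel \(\cB \subseteq \cA\) on which \(F\) is not \(\sigma\)-continuous and on which a solution to \(X_f\) can be chosen continuously in \(f.\)
  \item Stepr\=ans forcing forces \(\MN[G] \models \sP.\)
  \end{enumerate}
\end{theorem}

\begin{proof}
  Assume~(a). Given \(w,\) take an \(\omega\)-model of \(\sP + \lnot\ACA\) that contains \(w.\) It has a member \(Z \geq_T w\) whose jump is not in the model, and this \(Z\) is as required in~(b).

  Assume~(b). By Proposition~\ref{P:Sigma} and Theorem~\ref{T:Witnessing}, (c) follows once we show that \(\sP\) locally preserves \(W_F.\) Suppose that \(\cA,\) \(f \mapsto X_f\) and \(w\) form a counterexample, so that
  \[F(f) \leq_T f \oplus Y \oplus w\]
  whenever \(f \in \cA\) and \(Y\) is a solution to \(X_f.\) Enlarge \(w\) so that \(X_f \leq_T f \oplus w\) for all \(f \in \cA.\) The class
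  \[\cC = \set{Z \geq_T w : \exists f \leq_T Z\,(f \in \cA \land Z' \leq_T Z \oplus F(f))}\]
  is Borel and closed under Turing equivalence. Since \(\cA\) is large, for every \(u \geq_T w\) there is an \(f \in \cA\) with \(F(f) \nleq_T f \oplus u.\) The first join theorem then gives a member of \(\cC\) above \(f \oplus u.\) By the cone theorem, \(\cC\) contains a cone. But if \(f\) witnesses that \(Z \in \cC,\) then \(X_f \leq_T Z,\) and every solution \(Y\) to \(X_f\) satisfies
  \[Z' \leq_T Z \oplus F(f) \leq_T Z \oplus Y.\]
  This contradicts~(b).

  Assume~(c), and let \(F\) be the jump. By Theorem~\ref{T:Witnessing}, \(\sP\) locally preserves \(W_F,\) so Theorem~\ref{T:Extension} gives~(d). Finally, (d) implies~(a) by Proposition~\ref{P:Countable}.
\end{proof}

Since one model serves for all problems, \ACA\ cannot be split into weaker \(\Pi^1_2\) pieces on a cone.

\begin{corollary}\label{C:Prime}
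  Suppose a countable set \(T\) of problems implies \ACA\ on a cone. Then there is a single \(\sP \in T\) such that every \(Z\) in some cone computes an instance of \(\sP\) all of whose solutions \(Y\) satisfy \(Z' \leq_T Z \oplus Y.\)
\end{corollary}

\begin{proof}
  Otherwise every member of \(T\) satisfies~(b), so Stepr\=ans forcing forces \(T + \lnot\ACA.\) Now apply Proposition~\ref{P:Countable}.
\end{proof}

A problem \emph{avoids cones over \(Z\)} if for every \(D \nleq_T Z,\) each instance \(X \leq_T Z\) has a solution \(Y\) with \(D \nleq_T Z \oplus Y.\) If this holds for all \(Z\) in a cone, then so does~(b). Thus the theorems of Jockusch and Soare~\cite{JockuschSoare}, Seetapun~\cite{SeetapunSlaman} and Wang~\cite{Wang} show that the Stepr\=ans extension satisfies \WKL, \RT, and the thin set and free set theorems in all dimensions. They also give the selection property~(c) for each of these problems. With more determinacy, nothing is lost in this translation.

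\begin{corollary}[Analytic determinacy]\label{C:Cone}
  Conditions \textup{(a)--(d)} hold if and only if \(\sP\) avoids cones over every \(Z\) in some cone.
\end{corollary}

\begin{proof}
  The reals \(Z\) as in~(b) form an analytic class closed under Turing equivalence. If (b) holds, then this class contains a cone by analytic determinacy~\cite{MartinCone}. Suppose that \(U\) is in this cone, \(D \nleq_T U,\) and all solutions \(Y\) to some \(X \leq_T U\) satisfy \(D \leq_T U \oplus Y.\) The first join theorem gives \(Z \geq_T U\) with \(Z' \leq_T Z \oplus D.\) Then \(Z\) is in the cone, although the instance \(X\) shows that it is not as in~(b). The other direction was noted above.
\end{proof}

\subsection{Preserving \ACA}

There is a similar optimal forcing among those that, like \(F_\sigma\)-Mathias forcing, preserve \ACA. Recall that the \(\omega\)-models of \ACAp\ are those closed under the \(\omega\)-jump. Let \(W_\omega(f,Z)\) say that \(f^{(\omega)}\) is not arithmetical in \(Z.\) This is a weakness notion, and the problem of finding the jump preserves it. Hence \(\PP_{W_\omega}\) forces \(\MN[G] \models \ACA + \lnot\ACAp.\)

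\begin{theorem}\label{T:ACAplus}
  For every problem \(\sP,\) the following are equivalent.
  \begin{enumerate}[\upshape(a)]
  \item \(\ACA + \sP\) does not imply \ACAp\ on a cone.
  \item Above every real there is a \(Z\) such that each instance \(X \leq_T Z\) has a solution \(Y\) for which \(Z^{(\omega)}\) is not arithmetical in \(Z \oplus Y.\)
  \item \(\PP_{W_\omega}\) forces \(\MN[G] \models \sP.\)
  \end{enumerate}
\end{theorem}

\begin{proof}
  That (a) implies~(b), and that (c) implies~(a), is shown as in Theorem~\ref{T:ACA}. Suppose (c) fails. By Theorem~\ref{T:Extension} there are a large \(\cA,\) a real \(w,\) and instances \(X_f \leq_T f \oplus w\) for \(f \in \cA,\) such that \(f^{(\omega)}\) is arithmetical in \(f \oplus Y \oplus w\) for every solution \(Y\) to \(X_f.\) The class
  \[\set{Z \geq_T w : \exists f \leq_T Z\,(f \in \cA \land Z^{(\omega)} \leq_T Z \oplus f^{(\omega)})}\]
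  has members above every real, by the largeness of \(\cA\) and the second join theorem. So it contains a cone. If \(f\) witnesses that \(Z\) is in this class, then \(X_f \leq_T Z\) and \(Z^{(\omega)}\) is arithmetical in \(Z \oplus Y\) for every solution \(Y\) to \(X_f.\) Hence (b) fails.
\end{proof}

\noindent
Liu and Patey~\cite{LiuPatey} proved that one application of Hindman's Theorem need not compute \(\varnothing^{(\omega)}.\) They point out that iterating such a result would require arithmetical reducibility in place of Turing reducibility. Theorem~\ref{T:ACAplus} shows that, on a cone and for every problem, this arithmetical statement about one application is both necessary and sufficient.

\subsection{Sequential statements}

For a problem \(\sP,\) let \(\sP^*\) state that for every sequence \((X_n)_{n=0}^\infty\) of instances, there is one set that computes a solution to each \(X_n.\) No uniformity in \(n\) is required, so \(\sP^*\) follows from the usual sequential form of \(\sP.\) Call \(\sP\) \emph{sequential} if every \(\omega\)-model of \(\sP\) satisfies \(\sP^*.\)

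Suppose \(\sP\) has \emph{universal instances}: every \(Z\) computes an instance any solution of which, joined with \(Z,\) computes solutions to all \(Z\)-computable instances. Then \(\sP\) is sequential. This covers every statement ``for all \(X\) there is a \(Y\) that is powerful over \(X,\)'' for any arithmetical notion of power that passes from \(X\) to the sets computable from \(X.\) The characterizations of \ACA, \WKL\ and \COH\ in the introduction have this form.

We show that all the sequential consequences of \(\WKL + \RT\) together miss two weak consequences of \RT. The first, \SADS, says that every linear order of type \(\omega+\omega^*\) has an infinite ascending or descending sequence. The second, \STS, concerns colorings \(d:[\omega]^2\to\omega\) that are \emph{stable}, meaning that \(\lim_l d(k,l)\) exists for every \(k.\) It says that each such coloring omits a color on some infinite set.

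\begin{theorem}\label{T:Sequential}
  There is a weakness notion \(W\) such that \(\PP_W\) forces the following.
  \begin{itemize}
  \item Both \SADS\ and \STS\ fail in \(\MN[G].\)
  \item \(\MN[G]\) satisfies every ground model problem \(\sP\) such that \(\WKL + \RT\) implies \(\sP^*\) on a cone.
  \end{itemize}
\end{theorem}

\begin{corollary}\label{C:Sequential}
  Let \(T\) be a theory that holds in all \(\omega\)-models of \(\WKL + \RT,\) and suppose every \(\omega\)-model of \(T\) satisfies \SADS\ or \STS. Then no countable set of sequential problems has the same \(\omega\)-models as \(T,\) even on a cone.
\end{corollary}

\begin{proof}
  Suppose \(S\) is such a set, and that \(S\) and \(T\) agree on the \(\omega\)-models containing \(w.\) For \(\sP \in S,\) every \(\omega\)-model of \(\WKL + \RT\) containing \(w\) satisfies \(\sP,\) and hence \(\sP^*.\) By Theorem~\ref{T:Sequential} and Proposition~\ref{P:Countable}, some \(\omega\)-model of \(S\) contains \(w\) and fails both \SADS\ and \STS. This is not a model of \(T.\)
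\end{proof}

\noindent
The corollary applies to \RT, \(\mathsf{SRT}^2_2,\) \(\mathsf{CAC},\) \(\mathsf{ADS},\) and the thin set and free set theorems for pairs, each with or without \WKL.

We now define the weakness notion. A set \(B \subseteq \omega\) is \emph{\(Z\)-hyperimmune} if for every \(Z\)-computable \(h:\omega\to\omega\) there is a \(k\) such that \(B \cap [k,h(k)] = \varnothing.\) In that case \(Z\) computes no infinite subset of \(B.\) Call \(f\) \emph{suitable} if it codes a pair \((L,d),\) where \(L\) is a linear order on \(\omega\) of type \(\omega+\omega^*\) and \(d\) is a stable coloring. For such \(f,\) let \(B_0(f)\) and \(B_1(f)\) be the \(\omega\)-part and the \(\omega^*\)-part of \(L,\) and let
\[B_{j+2}(f) = \set{k : \lim\nolimits_l d(k,l) \neq j}.\]
Say that \(Z\) is weak for \(f\) if \(f\) is suitable and every \(B_i(f)\) is \(Z\)-hyperimmune. Hyperimmunity was used in this way by Patey~\cite{PateyIterative}. An ascending or descending sequence for \(L,\) or an infinite set on which \(d\) omits a color, computes an infinite subset of some \(B_i(f).\) So no such solution is weak for \(f.\)

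\begin{lemma}\label{L:Hyp}
  This relation is a weakness notion.
\end{lemma}

\begin{proof}
  The relation is arithmetical, and only~\eqref{W:rel} needs an argument. Given \(w,\) we build \(f\) by finite extensions. An approximation is a tuple \((n,L,U,d,g),\) where \(L\) is a linear order on \(n,\) \(U\) is an initial segment of \(L,\) \(d:[n]^2\to\omega\) and \(g:n\to\omega.\) An extension \((n',L',U',d',g')\) must restrict to the given tuple on \(n,\) place all new points above \(U\) and below \(n \setminus U,\) and satisfy \(d'(k,l) = g(k)\) for \(k < n \leq l < n'.\) If we add infinitely many points to \(U\) and to its complement, the union gives a suitable \(f\) with \(\omega\)-part \(U\) and limit function \(g.\)

  Let \(e,\) \(i\) and an approximation of length \(n\) be given. If no extension makes \(\Phi_e^{f \oplus w}(n)\) converge, then this function will be partial. Otherwise take an extension that gives a value \(l\) and has length \(n' > l.\) The computation depends only on \(L',\) \(d'\) and \(w.\) We still have an extension if we replace \(U'\) by \(U\) or by \(U \cup [n,n'),\) or if we make \(g'\) constant on \([n,n').\) One of these changes ensures that \(B_i(f) \cap [n,l] = \varnothing.\)
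\end{proof}

The theorem will follow from two more lemmas. The first finds infinitely many independent instances in any large class. The second shows that one application of \RT\ damages only finitely many of them.

Given a sequence \((f_n)\) of suitable reals, a \emph{block} with finite \emph{support} \(D \subseteq \omega\) is a set of the form \(\bigcup_{n \in D} B_{i_n}(f_n).\) For finite \(E \subseteq \omega,\) a real \(Z\) is \emph{\(E\)-safe} if every block with support disjoint from \(E\) is \(Z\)-hyperimmune.

\begin{lemma}\label{L:Independent}
  For every large class \(\cA\) and every real \(w,\) there are suitable \(f_0,f_1,\ldots \in \cA\) such that \(w \oplus \bigoplus_n f_n\) is \(\varnothing\)-safe.
\end{lemma}

\begin{proof}
  The unsuitable reals form a small class, so we may assume that \(\cA\) contains none. For a large \(\cB \subseteq \cA\) and a number \(i,\) write
  \[\cB^i(\sigma,k,l) = \set{f \in \cB : \sigma \subseteq f \land B_i(f) \cap [k,l] = \varnothing}.\]
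  We claim that there are a number \(k\) and a large \(\cC \subseteq \cB\) such that \(\cB^i(\sigma,k,l)\) is large for every \(l\) and every initial segment \(\sigma\) of a member of \(\cC.\)

  Let \(u\) be the set of triples \((\sigma,k,l)\) for which \(\cB^i(\sigma,k,l)\) is small. Let \(\cC_k\) consist of those \(g \in \cB\) for which there are no \(\sigma \subseteq g\) and \(l\) with \((\sigma,k,l) \in u.\) Suppose \(g \in \cB\) lies in no \(\cC_k,\) and in none of the countably many small classes \(\cB^i(\sigma,k,l).\) Then \(g \oplus u\) computes a function \(h\) such that, for each \(k,\) we have \((\sigma,k,h(k)) \in u\) for some \(\sigma \subseteq g.\) It follows that \(B_i(g)\) meets every interval \([k,h(k)],\) so \(g \in \cS_u.\) Therefore \(\cB \setminus \bigcup_k \cC_k\) is small and some \(\cC_k\) is large. This proves the claim.

  Now force with the finite support product of \(\omega\) copies of \(\PP_W\) below \(\cA.\) Let \((f_n)\) be the sequence of generic reals and let \(Z = w \oplus \bigoplus_n f_n.\) The conclusion of the lemma is \(\Sigma^1_1,\) so it suffices to show that \(Z\) is forced to be \(\varnothing\)-safe.

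  Fix a condition \((\cB_n)_{n=0}^\infty,\) an index \(e,\) a nonempty finite set \(D,\) and numbers \(i_n\) for \(n \in D.\) For \(n \in D,\) apply the claim to \(\cB_n\) and \(i_n\) to get \(k_n\) and \(\cC_n.\) For \(n \notin D,\) let \(\cC_n = \cB_n.\) Put \(k = \max_{n \in D} k_n.\) If \((\cC_n)\) forces \(\Phi_e^Z(k)\) to diverge, there is nothing more to do for \(e.\)

  Otherwise there are \(r > \max D,\) a number \(l,\) and strings \(\sigma_n\) for \(n < r\) with the following properties. Each \(\cC_n \cap [\sigma_n]\) is large, and \(\Phi_e^Z(k) = l\) whenever \(\sigma_n \subseteq f_n\) for all \(n < r.\) Extend the original condition by replacing \(\cB_n\) with \(\cB_n^{i_n}(\sigma_n,k_n,l)\) for \(n \in D,\) and with \(\cB_n \cap [\sigma_n]\) for the other \(n < r.\) By the claim this is a condition. It forces that \(\bigcup_{n \in D} B_{i_n}(f_n)\) is disjoint from \([k,\Phi_e^Z(k)].\)
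\end{proof}

The next proof uses the decomposition of \RT\ from~\cite{CJS} and the two-sided forcing of~\cite{DzhafarovJockusch}. The handling of several hyperimmune sets follows~\cite{PateyWeakness}.

\begin{lemma}\label{L:Finite}
  Fix a sequence \((f_n)\) of suitable reals and suppose \(Z\) is \(E\)-safe. Then every \(Z\)-computable instance of Weak K\"onig's Lemma or of \RT\ has a solution \(Y\) such that \(Z \oplus Y\) is \(E'\)-safe for some finite \(E' \supseteq E.\)
\end{lemma}

\begin{proof}
  For Weak K\"onig's Lemma, the hyperimmune-free basis theorem gives this with \(E' = E.\) So let \(c:[\omega]^2\to2\) be \(Z\)-computable. All blocks below have support disjoint from \(E.\) A computation from a finite set is understood to query that set only up to its maximum.

  We first find an infinite \(C\) on which \(c\) is stable, with \(Z \oplus C\) still \(E\)-safe. Use Mathias conditions \((F,X),\) where \(F\) is finite and \(X\) is an infinite \(Z\)-computable set above \(F.\) For each \(x,\) we can shrink \(X\) so that \(c(x,\cdot)\) is constant on it. Now let an index \(e\) and a block \(B\) be given. If there is a \(k\) such that \(\Phi_e^{Z \oplus (F \cup F')}(k)\) diverges for all finite \(F' \subseteq X,\) then \(\Phi_e^{Z \oplus C}\) will be partial. Otherwise, searching for such an \(F'\) and recording the value defines a \(Z\)-computable function \(h.\) Choose \(k\) with \(B \cap [k,h(k)] = \varnothing,\) and add the corresponding \(F'\) to \(F.\) A sufficiently generic \(C\) is as required. Let \(Z_1 = Z \oplus C,\) and let \(C_i\) be the set of \(x \in C\) such that \(c(x,y) = i\) for almost all \(y \in C.\)

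  Any infinite subset of \(C_0\) or \(C_1\) computes a homogeneous set with the help of \(Z_1.\) To find one, use conditions \((F_0,F_1,X),\) where \(F_i \subseteq C_i\) is finite, \(X \subseteq C\) is infinite and lies above \(F_0 \cup F_1,\) and \(Z_1 \oplus X\) is \(E\)-safe. If some such \(X\) is almost contained in \(C_0\) or in \(C_1,\) we are done. Otherwise a sufficiently generic sequence of conditions gives two infinite sets \(H_0 \subseteq C_0\) and \(H_1 \subseteq C_1.\) Let \(R_i(e,B)\) be the requirement that \(h = \Phi_e^{Z_1 \oplus H_i}\) is partial or \(B \cap [k,h(k)] = \varnothing\) for some \(k.\)

  Let \(B^0\) and \(B^1\) be blocks with disjoint supports, so that \(B^0 \cup B^1\) is a block too. We show that every condition \((F_0,F_1,X)\) has an extension that ensures \(R_0(e_0,B^0)\) or \(R_1(e_1,B^1).\) For each \(k,\) consider the \(\Pi^0_1(Z_1 \oplus X)\) class of partitions \(X = X_0 \cup X_1\) such that
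  \[\Phi_{e_i}^{Z_1 \oplus (F_i \cup F)}(k) \text{ diverges for both \(i < 2\) and all finite \(F \subseteq X_i.\)}\]
  \begin{description}
  \item[\normalfont\emph{Case 1: one of these classes is nonempty.}]
    Choose a member by the hyperimmune-free basis theorem, and choose \(i\) such that \(X_i\) is infinite. Then \((F_0,F_1,X_i)\) is a condition, and it ensures that \(\Phi_{e_i}^{Z_1 \oplus H_i}\) is partial.
  \item[\normalfont\emph{Case 2: all of these classes are empty.}]
    By compactness, \(Z_1 \oplus X\) computes a function \(h\) such that for each \(k\) and each partition, one of the displayed computations converges to a value at most \(h(k).\) Choose \(k\) with \((B^0 \cup B^1) \cap [k,h(k)] = \varnothing.\) For the partition \(X_i = X \cap C_i,\) take \(i\) and \(F\) giving such a computation. Add \(F\) to \(F_i\) and remove an initial segment of \(X.\) This ensures \(R_i(e_i,B^i).\)
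  \end{description}

  Build \(H_0\) and \(H_1\) so that all these countably many disjunctions hold. If every \(R_0(e,B)\) holds, then \(Z_1 \oplus H_0\) is \(E\)-safe. If not, some \(R_0(e_0,B^0)\) fails. Let \(D\) be the support of \(B^0.\) Then \(R_1(e,B)\) holds for all \(e\) and all blocks \(B\) with support disjoint from \(E \cup D,\) so \(Z_1 \oplus H_1\) is \((E \cup D)\)-safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Sequential}]
  By Proposition~\ref{P:Weak}, \(G\) is suitable and \(\MN[G]\) contains no solution to either of the instances that \(G\) codes. So \SADS\ and \STS\ fail.

  Suppose \(\sP^*\) holds in all \(\omega\)-models of \(\WKL + \RT\) that contain the real \(p.\) By Theorem~\ref{T:Extension}, it suffices to show that \(\sP\) locally preserves \(W.\) Let a large class \(\cA,\) a continuous map \(f \mapsto X_f\) and a real \(w\) be given. We may assume that \(w \geq_T p\) and that \(X_f\) is computed uniformly from \(f \oplus w.\) Take \((f_n)\) from Lemma~\ref{L:Independent} and let \(Z_0 = w \oplus \bigoplus_n f_n.\) The sequence \((X_{f_n})\) is computable from \(Z_0.\)

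  By repeated use of Lemma~\ref{L:Finite}, build a chain \(Z_0 \leq_T Z_1 \leq_T \cdots\) that generates an \(\omega\)-model of \(\WKL + \RT,\) with each \(Z_j\) being \(E_j\)-safe for some finite \(E_j.\) This model satisfies \(\sP^*,\) so a single \(Z_j\) computes a solution to every \(X_{f_n}.\) Choose \(n \notin E_j\) and a solution \(Y \leq_T Z_j\) to \(X_{f_n}.\) Each \(B_i(f_n)\) is a block with support \(\set{n},\) and is therefore \(Z_j\)-hyperimmune. Since \(f_n \oplus Y \oplus w \leq_T Z_j,\) this real is weak for \(f_n,\) as required.
\end{proof}

\noindent
The argument says nothing about the Erd\H{o}s--Moser theorem, which preserves any countable family of hyperimmunities~\cite{PateyIterative} and therefore holds in this model. We do not know whether it is equivalent over \(\omega\)-models to a sequential problem.

\end{document}
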